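\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Stability of quadratic autocatalytic fronts]{Stability and selection of quadratic autocatalytic fronts for every ratio of diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the planar fronts of the system $u_t=\Delta u+uv$, $v_t=D\Delta v-uv$ are stable for every $D>0$, every speed $c\geq2$ and every space dimension. The system describes the reaction $A+B\to2B$, as well as KPP flames with Lewis number $1/D$. Stability was previously known for $D$ close to $1$. We first show that the linearized problem has no unstable or neutral mode other than translation. For large $D$, this relies on integrated unknowns and on a pair of weights adapted to the front, and it is the main contribution of the paper. We then give two applications. The first is nonlinear stability under perturbations which need not decay along the front, with the rate $t^{-3/2}$ at the minimal speed. The second is convergence to the minimal front, with the delay $\frac32\log t$, for a class of one-dimensional data in which the autocatalyst may vanish on a half-line.
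\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the reaction-diffusion system
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tu=\Delta u+uv,\\
\partial_tv=D\Delta v-uv,
\end{cases}
\qquad t>0,\quad (x,z)\in\R\times\R^{d-1},
\end{equation}
where $D>0$ and $d\ge1$. In chemistry, $v$ and $u$ are the concentrations of the reactant and of the autocatalyst in $A+B\to2B$. In combustion, they are the fuel and the temperature, and $1/D$ is the Lewis number. The planar fronts of \eqref{eq:pde} are the positive solutions $(U,V)(x-ct)$ such that
\begin{equation}\label{eq:front}
\begin{cases}
U''+cU'+UV=0,\qquad DV''+cV'-UV=0,\\
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1).
\end{cases}
\end{equation}
Billingham and Needham \cite{BN} proved that, for every $D>0$, a front exists if and only if $c\geq2$. It is unique up to translation and satisfies $U'<0<V'$.

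When $D=1$, the relation $u+v=1$ is preserved and reduces \eqref{eq:pde} to the Fisher--KPP equation. For that equation, the stability of the fronts \cite{Sa,Ga} and the selection of the slowest one \cite{Br} are classical. When $D\neq1$, there is no comparison principle and the linearization is not self-adjoint. A perturbation $e^{\lambda t+i\xi\cdot z}(\theta,y)(x-ct)$ with $k=|\xi|$ solves, to first order,
\begin{equation}\label{eq:evp}
\begin{cases}
\lambda\theta=\theta''+c\theta'-k^2\theta+V\theta+Uy,\\
\lambda y=Dy''+cy'-Dk^2y-V\theta-Uy.
\end{cases}
\end{equation}
Focant and Gallay \cite{FG} proved one-dimensional nonlinear stability for $D$ close to $1$ by means of energy functionals. Li and Wu \cite{LW} treated reactions of higher order, also near $D=1$. There are general theorems which derive nonlinear stability \cite{GLS} or front selection \cite{AS,Av} from spectral stability, but they take the spectral information as a hypothesis. As far as we know, it has not been established for \eqref{eq:evp} with general $D$.

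Some restriction on $D$ might well have been necessary, since a fast reactant is the usual cause of cellular instabilities. For the cubic reaction $A+2B\to3B$, computations show that planar fronts lose stability at $D\approx2.3$ \cite{HPSS,MCK}. For the quadratic reaction, the simulations of \cite{HPSS} showed no instability, but Kessler and Levine \cite{KL} found one at large $D$ once the reaction is cut off at small concentrations.

We prove that the fronts of \eqref{eq:pde} never lose stability. The state ahead of the front is unstable, so perturbations of $u$ have to decay there, and we measure them relative to $U$. Our main result, Theorem~\ref{th:spectral}, holds for all $D>0$, $c\ge2$ and $k$. It states that the only solutions of \eqref{eq:evp} with $\Re\lambda\geq0$ and with $\theta/U$ and $y$ bounded are the multiples of $(U',V')$. For moderate $D$ this follows from a weighted energy estimate. For large $D$ we introduce integrated unknowns, in the spirit of the theory of viscous shocks \cite{Go}, and reduce the question to two pointwise inequalities on the profile.

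This result has two nonlinear consequences, again for every $D>0$. Theorem~\ref{th:stability} gives the asymptotic stability of each front in each dimension. Theorem~\ref{th:selection} gives convergence to the front of speed $2$, located at $2t-\frac32\log t+x_\infty+o(1)$, for a class of steep data. Both statements are local: we do not prove convergence from arbitrary compactly supported data.

Section~\ref{sec:formulation} collects the properties of the profile and the comparison estimates that we need. Spectral stability is proved in Section~\ref{sec:spectral}, and converted into bounds on the linearized evolution in Section~\ref{sec:wiener}. The nonlinear results are obtained in Section~\ref{sec:applications}. Two supersolutions are constructed in Appendix~\ref{app}.

\section{Formulation of the problem using the logarithmic derivative of the front}\label{sec:formulation}

From now on $D>0$ and $c\geq2$ are fixed, and constants may depend on them. We write $f\asymp g$ when $f/g$ lies between two positive constants, and $x_+=\max\{x,0\}$.

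\subsection{Properties of the profile}

Define $m\in(0,1]$ and $\kappa>0$ by $c=m+1/m$ and $D\kappa^2+c\kappa=1$. We set
\[
Z=1-V,\qquad \mu=-U'/U,\qquad a=c-2\mu,\qquad b=m-\mu,\qquad w=U^2e^{cx},
\]
so that $w'=aw$. The first equation of \eqref{eq:front} gives
\begin{equation}\label{eq:mu}
\mu'=V-\mu(c-\mu)=b\,(1/m-\mu)-Z,\qquad \mu''+a\mu'=V'.
\end{equation}
Integrating the sum of the two equations gives
\begin{equation}\label{eq:integral}
DV'=cZ-(c-\mu)U.
\end{equation}

\begin{lemma}\label{lem:profile}
Let $0<s<\min\{m,c/D\}$.
\begin{enumerate}
\item We have $\mu'>0$, $\mu(-\infty)=0$, $\mu(+\infty)=m$ and $\mu\leq V$.
\item For $x\le0$ we have $V\asymp V'\asymp e^{\kappa x}$, and $V'/V\to\kappa$ at $-\infty$.
\item For $x\geq0$, the functions $U,Z,V'$ are $O(e^{-sx})$. If $c/D<m$, then $Z\asymp V'\asymp e^{-cx/D}$ there.
\item If $c>2$, then $U\asymp e^{-mx}$ for $x\geq0$. If $c=2$, the front can be translated so that $h=e^xU$ satisfies $h''=Zh$ and $0<h'<1$ on $\R$, with $h=x+O(1)$ and $1-h'=O(e^{-sx})$ for $x\geq0$.
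\end{enumerate}
\end{lemma}

\begin{proof}
At $-\infty$, both $\mu$ and $\mu'$ tend to $0$. Since $(w\mu')'=wV'>0$, we get $\mu'>0$. At a point where $\mu=m$, \eqref{eq:mu} would give $\mu'=-Z<0$. Thus $\mu<m$, and \eqref{eq:mu} forces $\mu(+\infty)=m$. Moreover $\mu\leq\mu(c-\mu)<V$.

The function $V$ is a solution of $DV''+cV'=UV$ which decays at $-\infty$, where $U\to1$. Hence $V'/V\to\kappa$. Then $\mu$ and $1-U$ are exponentially small at $-\infty$, and (2) follows. Point (3) follows from $\mu\to m$ and from \eqref{eq:integral}, read as $DZ'+cZ=(c-\mu)U$.

If $c>2$, the equation $b'+(1/m-\mu)b=Z$ shows that $b=(\log(e^{mx}U))'$ decays exponentially. If $c=2$, then $h'=bh>0$, and $h''=Zh$ is positive and $O(e^{-sx})$ at $+\infty$. So $h'$ increases to a positive limit, which a translation makes equal to $1$.
\end{proof}

When $c=2$, we always use this translate.

\subsection{Linear problem}

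Let
\[
A_1=-\partial_x^2-a\,\partial_x,\qquad A_2=-D\partial_x^2-c\,\partial_x+U.
\]
In terms of $p=\theta/U$, problem \eqref{eq:evp} becomes
\begin{equation}\label{eq:py}
(\lambda+k^2+A_1)p=y,\qquad(\lambda+Dk^2+A_2)y=-UVp.
\end{equation}
With $H=m^2-\mu^2>0$, equations \eqref{eq:front} and \eqref{eq:mu} give
\begin{equation}\label{eq:explicit}
A_1b=V',\qquad A_1H=2\mu V'+2\mu'^2,\qquad A_2V=0,\qquad A_2Z=U.
\end{equation}
For $W=V^\alpha e^{-sx}$, with $0\le\alpha\leq1$ and $s\ge0$, we compute
\begin{equation}\label{eq:barrier2}
\frac{A_2W}{W}=(1-\alpha)U+D\alpha(1-\alpha)\frac{V'^2}{V^2}+2D\alpha s\frac{V'}V+s(c-Ds)\geq s(c-Ds).
\end{equation}
A right inverse of $A_1$ is $A_1^{-1}g(x)=\int_x^\infty w(x')^{-1}\int_{-\infty}^{x'}wg\,dx'$. By Lemma~\ref{lem:profile}, for every $s>0$,
\begin{equation}\label{eq:barrier1}
0<A_1^{-1}e^{-s|x|}\leq\frac{C_s}{1+x_+}.
\end{equation}
The next lemma combines a comparison principle with a version of Picone's identity.

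\begin{lemma}\label{lem:tools}
Let $L=-\alpha\partial_x^2-\beta(x)\partial_x+\beta_0(x)$ have real coefficients, with $\alpha>0$. Assume that $(\sigma+L)g=f$ with $\Re\sigma\geq0$, and let $W>0$ be of class $C^2$. Then
\begin{equation}\label{eq:picone}
L\Big(\frac{|g|^2}W\Big)+(LW)\frac{|g|^2}{W^2}+2\alpha W\Big|\Big(\frac gW\Big)'\Big|^2\leq\frac{2\Re(f\bar g)}W.
\end{equation}
If moreover $L\in\{A_1,A_2\}$, $g$ is bounded, $g(+\infty)=0$ and $LW\geq|f|$, then $|g|\leq W$.
\end{lemma}

\begin{proof}
Let $M=-\alpha\partial_x^2-(\beta+2\alpha W'/W)\partial_x$, so that $L(WG)=WMG+G\,LW$ for every $G$. Apply this to $G=g/W$ and to $|G|^2$, and use $M|G|^2=2\Re(\bar GMG)-2\alpha|G'|^2$. The right side of \eqref{eq:picone} minus the left side is then $2\Re\sigma\,|g|^2/W\geq0$.

For the second claim, Kato's inequality gives $L(|g|-W)\leq0$. Let $W_0=\int_x^\infty w^{-1}$ if $L=A_1$, and $W_0=e^{-cx/D}$ if $L=A_2$. Then $LW_0\geq0$ and $W_0(-\infty)=+\infty$. We apply the maximum principle to $|g|-W-\varepsilon W_0$ on large intervals and let $\varepsilon\to0$.
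\end{proof}

\subsection{Two inequalities for large \texorpdfstring{$D$}{D}}

We introduce
\[
\gamma=\frac{UV}{DV'}=\frac{V''}{V'}+\frac cD .
\]

\begin{lemma}\label{lem:key}
If $Dm\geq2c$, then $V'<\frac m2VZ$ and $\gamma<Z/b$ on $\R$.
\end{lemma}

\begin{proof}
We have $c/D\leq m/2$. We also have $\kappa<m/2$, because $Dm^2/4+cm/2\geq cm>1$. The function $j=V'/(VZ)$ tends to $\kappa$ at $-\infty$, and
\[
j'/j=\gamma-c/D-j(1-2V).
\]
Suppose that $j$ reaches $m/2$, and consider the first point where it does. Put $\ell=2c/(Dm)\leq1$. At that point \eqref{eq:integral} gives $\gamma=(\ell-V)/(c-\mu)$, so $\ell>V$. Since $c-\mu>1/m$,
\[
\gamma<m(\ell-V)\leq\tfrac m2(\ell+1-2V)=c/D+j(1-2V).
\]
Thus $j'<0$ there, which is impossible. This proves the first inequality.

The function $R=\gamma b/Z$ tends to $m(\kappa+c/D)<1$ at $-\infty$. By \eqref{eq:mu},
\[
\frac{R'}R=\Big(-\mu+\frac{V'}V-\gamma+\frac cD\Big)+\Big(\mu-\frac1m+\frac Zb\Big)+\frac{V'}Z
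=j+\frac cD-\frac1m+\frac Zb(1-R).
\]
Where $R=1$, the right side is less than $m-1/m\leq0$. Hence $R$ never reaches $1$.
\end{proof}

\section{Spectral stability}\label{sec:spectral}

\begin{theorem}\label{th:spectral}
Let $D>0$, $c\geq2$, $k\in\R$ and $\Re\lambda\geq0$. Let $(\theta,y)$ be a nonzero solution of \eqref{eq:evp} such that $\theta/U$ and $y$ are bounded. Then $\lambda=k=0$, and $(\theta,y)$ is a multiple of $(U',V')$.
\end{theorem}

We first determine how such solutions behave at infinity. We then use two different arguments, one for $Dm<2c$ and one for $Dm\geq2c$.

\subsection{Behavior at infinity}

\begin{lemma}\label{lem:decay}
Let $(p,y)$ be a bounded solution of \eqref{eq:py} with $\Re\lambda\geq0$. After subtracting a multiple of the translation mode $(-\mu,V')$ when $\lambda=k=0$, the function $p$ decays exponentially at $-\infty$, and
\begin{equation}\label{eq:decay}
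|p|+|p'|\leq\frac C{1+x_+},\qquad|y|+|y'|\leq C_sVe^{-sx}\quad\text{for all }0<s<\min\{m,c/D\}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq:py} converge at $\pm\infty$. The limiting systems are triangular, with diagonal symbols
\[
\lambda+k^2+\xi^2-ia(\pm\infty)\xi,\qquad\lambda+Dk^2+D\xi^2+U(\pm\infty)-ic\xi.
\]
If $(\lambda,k)\neq(0,0)$, these do not vanish for real $\xi$. The system then has exponential dichotomies on both half-lines, so bounded solutions decay exponentially at both ends.

Let $\lambda=k=0$. Then $Dy''+cy'=O(U)$, so $y$ converges exponentially at $+\infty$ to some $y_\infty$. Moreover $p'=-w^{-1}\int_{-\infty}^xwy$, and $\int_{-\infty}^xw\geq w/c$. If $y_\infty\neq0$, it follows that $\Re(p'/y_\infty)\leq-1/(2c)$ for large $x$, although $p$ is bounded. Hence $y_\infty=0$ and $p'$ is integrable at $+\infty$. Subtracting a multiple of $(-\mu,V')$, we obtain $p(+\infty)=0$.

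In both cases $p$ and $y$ now vanish at $+\infty$. Lemma~\ref{lem:tools} and \eqref{eq:barrier2} with $\alpha=1$ give the bound on $y$. Lemma~\ref{lem:tools} and \eqref{eq:barrier1} then give the bound on $p$. The derivatives are estimated from the equations on unit intervals. Finally, when $\lambda=k=0$, we integrate the sum of the equations \eqref{eq:evp} from $+\infty$ and find
\begin{equation}\label{eq:conservation}
\theta'+Dy'+c(\theta+y)=0.
\end{equation}
Thus $\theta'+c\theta$ is exponentially small at $-\infty$, and so is the bounded function $\theta$.
\end{proof}

\subsection{Exclusion of eigenvalues using an exponential weight}

Our first argument uses the quadratic part of Volterra's Lyapunov function, in which the coupling terms cancel.

\begin{proposition}\label{prop:small}
If $Dm<2c$, every solution normalized as in Lemma~\ref{lem:decay} vanishes.
\end{proposition}

\begin{proof}
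Set $Y_1=|\theta|^2/U$ and $Y_2=|y|^2/V$. We apply \eqref{eq:picone} to $\theta$, with $L=-\partial_x^2-c\partial_x-V$ and $W=U$, and to $y$, with $L=A_2$ and $W=V$. The right sides are $2\Re(y\bar\theta)$ and $-2\Re(\theta\bar y)$. We add the two inequalities and multiply by $e^{mx}$. Since $m(c-m)=1$, this gives
\begin{multline*}
e^{mx}\Big(ZY_1+(U+cm-Dm^2)Y_2+2DV|(y/V)'|^2\Big)\\
\leq\Big(e^{mx}\big(Y_1'+(c-m)Y_1+DY_2'+(c-Dm)Y_2\big)\Big)'.
\end{multline*}
The expression being differentiated tends to $0$ at $\pm\infty$. For $Y_1$, this follows from \eqref{eq:decay} and $e^{mx}U\le C(1+x_+)$. For $Y_2$, we use \eqref{eq:decay} with $s<m/2$ at $-\infty$ and with $s>m/2$ at $+\infty$. The latter choice is allowed because $c/D>m/2$.

Since $(e^{mx}V)'\geq me^{mx}V$, an integration by parts and the Cauchy--Schwarz inequality give
\[
\int_\R e^{mx}V|(y/V)'|^2\geq\frac{m^2}4\int_\R e^{mx}Y_2 .
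\]
Therefore $\int_\R e^{mx}\big(ZY_1+(U+cm-Dm^2/2)Y_2\big)\leq0$. Both coefficients are positive, so $\theta=y=0$.
\end{proof}

\subsection{Exclusion of eigenvalues using integrated unknowns}

In this subsection $Dm\geq2c$, so $D\geq4$. By Lemma~\ref{lem:profile}, we have $V'\asymp VZ$ and $U\leq CZ$ on $\R$. We begin with a change of unknowns, which uses the fact that the reaction conserves $u+v$.

\begin{lemma}\label{lem:PE}
Let $(p,y)$ be normalized as in Lemma~\ref{lem:decay}. Then $p=P-E$, where $P$ and $E$ have bounded derivatives, $|P|\leq CZ$, $|E|\leq CH$, and
\begin{equation}\label{eq:PE}
(\lambda+Dk^2+A_2)P=UE,\qquad(\lambda+k^2+A_1)E=2\mu P'.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_\alpha=\lambda-c\partial_x-\alpha(\partial_x^2-k^2)$. The sum of the equations \eqref{eq:evp} is $T_1\theta+T_Dy=0$, that is,
\[
T_D(\theta+y)=-(D-1)(\theta''-k^2\theta).
\]
We claim that there is a bounded $P$, with $P(+\infty)=0$, such that
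\begin{equation}\label{eq:defP}
T_DP=-\theta,\qquad(D-1)(P''-k^2P)=\theta+y.
\end{equation}
If $(\lambda,k)\neq(0,0)$, the symbol of $T_D$ does not vanish, and $P=-T_D^{-1}\theta$ has these properties. If $\lambda=k=0$, we define $P$ by integrating the second identity twice from $+\infty$. Then \eqref{eq:conservation} gives $DP''+cP'=\theta$, which is the first identity. Since $\theta$ and $P''$ decay exponentially at $-\infty$, so does $P'$, and $P$ is bounded.

Set $E=P-p$. The first identity in \eqref{eq:defP} is the first equation of \eqref{eq:PE}. The two identities together give $T_1P=y$. Since $\lambda+k^2+A_1=T_1+2\mu\partial_x$, subtracting the equation for $p$ gives the second equation of \eqref{eq:PE}.

Lemma~\ref{lem:tools} and $A_2Z=U$ yield $|P|\leq\|E\|_\infty Z$, and the equation for $P$ then yields $|P'|\leq CZ$. Thus $2\mu|P'|\leq CV'=CA_1b$. Lemma~\ref{lem:tools} gives $|E|\leq Cb\leq CH/m$.
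\end{proof}

Next we construct the weights against which \eqref{eq:PE} will be tested. They do not depend on $\lambda$ or $k$.

\begin{lemma}\label{lem:weights}
There are smooth positive functions $\varphi,\psi,\Psi$, tending to $0$ at $-\infty$, such that $\Psi\leq1$,
\begin{equation}\label{eq:weights}
\Psi'=U\psi,\qquad a\varphi-\varphi'=m^2\Psi,\qquad D\psi'-c\psi=\Psi-2\mu\varphi,
\end{equation}
and
\begin{equation}\label{eq:margin}
\mu\varphi Z\leq D\psi V'.
\end{equation}
\end{lemma}

\begin{proof}
Call $\Psi\in C^1(\R)$ admissible if $0<\Psi\leq1$ and $0\leq\Psi'\leq\gamma\Psi$. For such a function, define
\[
\varphi(x)=m^2w(x)\int_x^\infty\frac\Psi w,\qquad N(x)=\int_{-\infty}^x2\mu\varphi V'.
\]
Then $a\varphi-\varphi'=m^2\Psi$. We first prove that
\begin{equation}\label{eq:admissible}
\varphi\leq m^2\Psi/b,\qquad N+\mu\varphi Z\leq V\Psi.
\end{equation}
By \eqref{eq:mu}, we have $a-\mu'/b=b+Z/b$. Lemma~\ref{lem:key} therefore gives
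\[
-w\Big(\frac\Psi{bw}\Big)'=\Psi+\frac1b\Big(\frac Zb\Psi-\Psi'\Big)\geq\Psi.
\]
Dividing by $w$ and integrating over $(x,\infty)$ proves the first inequality. Next, \eqref{eq:mu} gives
\[
(2\mu\mu'\varphi)'=2\mu'^2\varphi+2\mu\varphi V'-m^2\Psi(\mu^2)'.
\]
Since $\Psi$ and $\mu$ are nondecreasing, we deduce that $N\leq2\mu\mu'\varphi+m^2\mu^2\Psi$. Using $(\mu'+Z)/b=1/m-\mu$ and $m\le1$, we get
\begin{align*}
N+\mu\varphi Z&\leq m^2\mu\Psi\Big(\mu+\frac{2\mu'+Z}b\Big)=\mu\Psi\Big(m+m^2\frac{\mu'}b\Big)\\
&\leq\mu\Psi\Big(m+\frac1m-\mu\Big)=(V-\mu')\Psi .
\end{align*}
This proves \eqref{eq:admissible}.

We now choose $\Psi$ by a monotone iteration. The function $\gamma$ is integrable at $+\infty$, so $\Gamma=\exp(-\int_x^\infty\gamma)$ is admissible. Let $\Psi_0=\Gamma$ and
\[
\Psi_{n+1}(x)=\Gamma(x)\Big(1+\int_x^\infty\frac{N_n}V\,\frac\gamma\Gamma\Big),
\]
where $N_n$ is associated with $\Psi_n$. The iteration preserves order, and $\Psi_1\geq\Psi_0$. Suppose that $\Psi_n$ is admissible and that $\Psi_{n+1}\geq\Psi_n$. By \eqref{eq:admissible}, $0\le N_n/V\leq\Psi_n\leq1$. As $\int_x^\infty\gamma/\Gamma=1/\Gamma-1$, we find $\Psi_{n+1}\leq1$. Moreover,
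\[
\Psi_{n+1}'=\gamma(\Psi_{n+1}-N_n/V)\in[0,\gamma\Psi_{n+1}].
\]
By induction, the $\Psi_n$ form an increasing sequence of admissible functions. By monotone convergence, their limit $\Psi$ is a fixed point. It is smooth and admissible, and $\Psi'=\gamma(\Psi-N/V)$.

Set $\psi=\Psi'/U$, so that $D\psi V'=V\Psi-N$. Then \eqref{eq:admissible} gives \eqref{eq:margin}, and in particular $\psi>0$. Differentiating $D\psi V'=V\Psi-N$ and using $DV''=UV-cV'$ gives the last equation of \eqref{eq:weights}.

At $-\infty$ we have $N/V\to0$ and $\gamma\to\kappa+c/D>0$. Since $\Psi$ is monotone and bounded, its equation forces $\Psi(-\infty)=0$. The same follows for $\varphi\le m^2\Psi/b$ and $\psi\leq\gamma\Psi/U$.
\end{proof}

\begin{proposition}\label{prop:large}
If $Dm\geq2c$, every solution normalized as in Lemma~\ref{lem:decay} vanishes.
\end{proposition}

\begin{proof}
Let $Y_1=|E|^2/H$ and $Y_2=|P|^2/Z$. These functions and their derivatives are bounded at $-\infty$. They are nonnegative and tend to $0$ at $+\infty$. Hence each $Y_i'$ is nonpositive along some sequence tending to $+\infty$.

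We apply \eqref{eq:picone} to the equation for $P$, with $W=Z$. Writing $f=P/Z$ and using $2\Re(E\bar f)\leq|E|^2+|f|^2$, we get
\[
A_2Y_2+2DZ|f'|^2\leq U|E|^2.
\]
Since $P'=Zf'-V'f$, we have $|P'|^2/V'=-Y_2'+Z^2|f'|^2/V'$. By \eqref{eq:margin} and then \eqref{eq:weights},
\begin{align*}
2\mu\varphi\frac{|P'|^2}{V'}&\leq-2\mu\varphi Y_2'+2D\psi Z|f'|^2\\
&\leq U\psi|E|^2-2\mu\varphi Y_2'-\psi A_2Y_2
=U\psi|E|^2+(D\psi Y_2'-\Psi Y_2)'.
\end{align*}
Integrating up to points where $Y_2'\leq0$, we obtain
\begin{equation}\label{eq:half}
\int_\R2\mu\varphi\frac{|P'|^2}{V'}\leq\int_\R U\psi|E|^2\leq\|E\|_\infty^2.
\end{equation}

We now apply \eqref{eq:picone} to the equation for $E$, with $W=H$. We use \eqref{eq:explicit} and the inequality $2\Re(P'\bar E)/H\leq|P'|^2/V'+V'|E|^2/H^2$, and get
\[
A_1Y_1+2\mu'^2\frac{|E|^2}{H^2}\leq2\mu\frac{|P'|^2}{V'}.
\]
By \eqref{eq:weights}, $\varphi A_1Y_1=m^2U\psi Y_1-(\varphi Y_1'+m^2\Psi Y_1)'$. Also $m^2Y_1\geq|E|^2$. We multiply by $\varphi$ and integrate up to points where $Y_1'\leq0$, which gives
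\[
\int_\R U\psi|E|^2+2\int_\R\varphi\mu'^2\frac{|E|^2}{H^2}\leq\int_\R2\mu\varphi\frac{|P'|^2}{V'}.
\]
Comparison with \eqref{eq:half} shows that $E=0$ and $P'=0$. Hence $P=0$, $p=0$ and $y=0$.
\end{proof}

\subsection{Summary}

Theorem~\ref{th:spectral} follows from Lemma~\ref{lem:decay} and Propositions~\ref{prop:small} and~\ref{prop:large}. The threshold between the two arguments is the point at which $e^{mx}Z^2$ stops decaying. At the minimal speed, it is $D=4$.

\section{A Wiener algebra approach for the linearized evolution}\label{sec:wiener}

\subsection{Estimates for the uncoupled equations}

We fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
4\eta<\min\{\kappa,m,c/D\},\qquad\text{and}\qquad\eta<1/m-m\quad\text{if }c>2.
\end{equation}
For $s\in\R$, let $\|g\|_s=\sup_{\R^d}e^{s|x|}|g|$. Let $X_s$ be the space of functions $g$ such that $e^{s|x|}g$ is bounded and uniformly continuous. No decay in $z$ is required. We denote by $S_1(t)$ and $S_2(t)$ the positive semigroups generated by $\Delta_z-A_1$ and $D\Delta_z-A_2$. They are analytic on each $X_s$, since conjugation by $\cosh(x)^s$ leaves the coefficients smooth and bounded \cite[Chapter 3]{Lu}. We write $(S*g)(t)=\int_0^tS(t-t')g(t')\,dt'$.

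Since $V^{2\eta/\kappa}e^{-\eta x}\asymp e^{-\eta|x|}$, the maximum principle, \eqref{eq:barrier2} and \eqref{eq:barrier1} give
\begin{equation}\label{eq:semigroups}
\|S_2(t)g\|_\eta\leq Ce^{-\eta(c-D\eta)t}\|g\|_\eta,\qquad
\int_0^\infty S_1(t)e^{-\eta|x|}\,dt\leq\frac C{1+x_+}.
\end{equation}
The semigroup $S_1$ is a contraction on $X_0$, and it decays locally in the following sense.

\begin{lemma}\label{lem:local}
Let $\alpha(t)=(1+t)^{-3/2}$ if $c=2$, and $\alpha(t)=e^{-\nu t}$, with $\nu>0$ small, if $c>2$. If $s\in\{\eta/2,\eta\}$, $g\in X_0$ and $|g|\leq e^{-sx}$, then $|S_1(t)g|\leq C\alpha(t)(1+e^{-sx})$.
\end{lemma}

The proof is given in Appendix~\ref{app}. As $UV\leq Ce^{-3\eta|x|}$, the lemma implies that
\begin{equation}\label{eq:local}
\|UVS_1(t)g\|_\eta\leq C\|S_1(t)g\|_{-\eta}\leq C\alpha(t)\|g\|_{\eta/2}.
\end{equation}
It also implies that $\|S_1(t)g\|_{-\eta}\to0$ whenever $g\in X_0$ tends to $0$ as $x\to+\infty$, uniformly in $z$. Indeed, such a function satisfies $|g|\leq\varepsilon+C_\varepsilon e^{-\eta x}$ for every $\varepsilon>0$.

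\subsection{The coupled system}

We use the noncommutative Wiener lemma of Bochner and Phillips \cite{BP} (see also \cite{Al}), and recall its short proof.

\begin{lemma}\label{lem:wiener}
Let $\cB$ be a unital complex Banach algebra, and let $K\in L^1(\R_+\times\R^{d-1};\cB)$. Set $\hat K(\lambda,\xi)=\iint e^{-\lambda t-i\xi\cdot z}K\,dt\,dz$. If $I+\hat K(\lambda,\xi)$ is invertible for all $\Re\lambda\geq0$ and $\xi\in\R^{d-1}$, then $I+K$ has a convolution inverse $I+R$, with $R\in L^1(\R_+\times\R^{d-1};\cB)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the convolution algebra $L^1(\R_+\times\R^{d-1})$ with a unit adjoined. We regard $I+K$ as an element of the projective tensor product $\mathcal A\hat\otimes\cB$. If it has no left inverse, it belongs to a maximal left ideal, and the quotient is an irreducible module. By Schur's lemma and the Gelfand--Mazur theorem, the central subalgebra $\mathcal A$ acts on this module through a character. Such a character either vanishes on $L^1$ or evaluates the transform at some $(\lambda,\xi)$ with $\Re\lambda\geq0$. Thus $I+K$ acts as $I$ or as $I+\hat K(\lambda,\xi)$, hence invertibly. But it annihilates the class of the unit, a contradiction. The same argument gives a right inverse.
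\end{proof}

\begin{proposition}\label{prop:linear}
Let $(p,y)\in C([0,t_1];X_0\times X_\eta)$ be a mild solution of
\[
(\partial_t+A_1-\Delta_z)p=y+f_1,\qquad(\partial_t+A_2-D\Delta_z)y=-UVp+f_2,\qquad p(0)=0.
\]
Set $n(t)=\|p\|_{-\eta}+\|y\|_\eta$ and $F(t)=\|f_1\|_{\eta/2}+\|f_2\|_\eta$. Then
\begin{equation}\label{eq:linear}
\sup_{[0,t_1]}\varpi n\leq C\Big(\|y(0)\|_\eta+\sup_{[0,t_1]}\varpi F\Big),
\end{equation}
with $C$ independent of $t_1$. Here one may take $\varpi=1$, or $\varpi=(1+t)^{3/2}$ if $c=2$, or $\varpi=e^{\nu't}$, with $\nu'>0$ small, if $c>2$. If the solution is global and $F$ is bounded, then also
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}n\leq C\limsup_{t\to\infty}F.
\end{equation}
\end{proposition}

\begin{proof}
Duhamel's formula gives $p=S_1*(y+f_1)$ and $y+K*y=f$, where
\[
K=S_2*(UVS_1),\qquad f=S_2y(0)+S_2*\big(f_2-UV\,S_1*f_1\big).
\]
By \eqref{eq:semigroups} and \eqref{eq:local}, it is enough to estimate $y$ in terms of $f$. These bounds also give $\|K(t)\|\leq C\alpha(t)$ on $X_\eta$.

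Let $\cB$ be the algebra of bounded operators on the complex space $X_\eta$ in dimension one. Each $S_i(t)$ is the product of $e^{-tA_i}$ and of a convolution with a heat kernel in $z$. Thus $S_2$ and $UVS_1$, which are norm continuous for $t>0$, have kernels in $L^1(\R_+\times\R^{d-1};\cB)$. So does $K$. With $k=|\xi|$, its transform is
\[
\hat K(\lambda,\xi)g=(\lambda+Dk^2+A_2)^{-1}(UVp_g),\qquad p_g=\int_0^\infty e^{-(\lambda+k^2)t}e^{-tA_1}g\,dt.
\]
Here $(\lambda+k^2+A_1)p_g=g$, and \eqref{eq:semigroups} gives $|p_g|+|p_g'|\leq C\|g\|_\eta/(1+x_+)$. By the Arzel\`a--Ascoli theorem, $\hat K$ is compact. If $g+\hat Kg=0$, then $(p_g,g)$ is a bounded solution of \eqref{eq:py} with $p_g(+\infty)=0$. Since $\mu(+\infty)\neq0$, Theorem~\ref{th:spectral} gives $g=0$. Hence $I+\hat K$ is invertible, and Lemma~\ref{lem:wiener} provides $\rho\in L^1(\R_+)$ such that
\[
\|y(t)\|_\eta\leq\|f(t)\|_\eta+\int_0^t\rho(t-t')\|f(t')\|_\eta\,dt'.
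\]
This proves \eqref{eq:limsup}, and \eqref{eq:linear} for $\varpi=1$.

For the other weights, take $\varpi=(1+t/T)^{3/2}$ if $c=2$ and $\varpi=e^{t/T}$ if $c>2$, with $T$ large. Then $\varpi y+K*(\varpi y)$ differs from $\varpi f$ by at most
\[
C\sup_{[0,t_1]}\|\varpi y\|_\eta\int_0^t\alpha(t-t')\Big(\frac{\varpi(t)}{\varpi(t')}-1\Big)dt'.
\]
If $c>2$, the integral is $O(1/T)$. Let $c=2$. Where $t-t'\leq(t+T)/2$, the last factor is at most $C(t-t')/(t+T)$. Elsewhere the integrand is at most $C(t'+T)^{-3/2}$. So the integral is $O(T^{-1/2})$. In both cases we fix $T$ large and absorb this error, using the estimate for $\varpi=1$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Nonlinear stability of planar fronts}

In the frame moving with speed $c$, we write $u=U(1+p)$ and $v=V+y$. Then \eqref{eq:pde} becomes
\begin{equation}\label{eq:nonlinear}
(\partial_t+A_1-\Delta_z)p=y+py,\qquad(\partial_t+A_2-D\Delta_z)y=-UVp-Upy.
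\end{equation}
This semilinear system is locally well posed in $X_0\times X_\eta$, and a solution continues as long as its norm remains bounded.

\begin{theorem}\label{th:stability}
Let $D>0$, $c\geq2$, $d\geq1$, and let $\eta$ satisfy \eqref{eq:eta}. There exist $\delta,C,\nu'>0$ with the following property. If $(p_0,y_0)\in X_0\times X_\eta$ and $\delta_0:=\|p_0\|_0+\|y_0\|_\eta\leq\delta$, then the solution of \eqref{eq:nonlinear} is global and
\[
\|p(t)\|_0+\|y(t)\|_\eta\leq C\delta_0\qquad\text{for all }t\geq0.
\]
If $p_0\to0$ as $x\to+\infty$, uniformly in $z$, then $\|p(t)\|_{-\eta}+\|y(t)\|_\eta\to0$. If $|p_0|\leq Me^{-\eta x}$, then
\[
\|p(t)\|_{-\eta}+\|y(t)\|_\eta\leq C(\delta_0+M)
\begin{cases}
(1+t)^{-3/2}&\text{if }c=2,\\
e^{-\nu't}&\text{if }c>2.
\end{cases}
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:linear} to $(p-S_1p_0,y)$, with $f_1=py$ and $f_2=-UVS_1p_0-Upy$. As long as $\|p\|_0\leq\delta_1$, we have
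\begin{equation}\label{eq:F}
F(t)\leq2\delta_1\|y(t)\|_\eta+C\|S_1(t)p_0\|_{-\eta}.
\end{equation}
We fix $\delta_1\le1$ so small that the first term can be absorbed in \eqref{eq:linear} and \eqref{eq:limsup}. With $\varpi=1$ we obtain $\|y\|_\eta\leq C\delta_0$. Since $p=S_1p_0+S_1*(y+py)$, \eqref{eq:semigroups} gives $\|p\|_0\leq C\delta_0$. For $\delta$ small this is less than $\delta_1/2$, so both bounds hold for all times. The other two claims follow from \eqref{eq:F} and Lemma~\ref{lem:local}, by \eqref{eq:limsup} and by the weighted form of \eqref{eq:linear} respectively.
\end{proof}

\begin{remark}
The translates of the front show that the condition $p_0\to0$ cannot simply be dropped. The rate $t^{-3/2}$ is known to be optimal for the Fisher--KPP equation \cite{Ga}.
\end{remark}

\subsection{Selection of the critical front}

We now take $d=1$ and $c=2$, so that $m=1$ and $a=2b=2h'/h$. As in \cite{AS}, we consider data close to a front whose leading edge has been made Gaussian.

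\begin{theorem}\label{th:selection}
For every $D>0$ there exist $\delta,T_0>0$ with the following property. Let $T\geq T_0$, $u_0/U\in X_0$ and $v_0\in C^1(\R)$, and assume that
\[
\Big|\frac{u_0}U-e^{-h^2/(4T)}\Big|\leq\delta e^{-h/\sqrt T},\qquad\|v_0-V\|_\eta+\|v_0'-V'\|_\eta\leq\delta.
\]
Then the solution of \eqref{eq:pde} is global, and there is $x_\infty\in\R$ such that
\[
(u,v)\big(t,\,x+2t-\tfrac32\log t+x_\infty\big)\longrightarrow(U,V)(x)\qquad\text{as }t\to\infty,
\]
uniformly on every half-line $x\geq-L$.
\end{theorem}

The hypotheses allow $u_0=0$ and $v_0=1$ for all large $x$. We prove the theorem by combining Proposition~\ref{prop:linear} with a self-similar analysis of the leading edge, which follows the approach of \cite{NRR} to the scalar equation.

\subsubsection{Reformulation in the delayed frame}

Let $\tau=t+T$. We work in the frame whose origin is at $2t-\frac32\log(\tau/T)$, and write $u=Uq$ and $v=V+y$. Then
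\begin{align}
\cL q&:=q_t+A_1q+\frac3{2\tau}(q_x-\mu q)=yq,\label{eq:q}\\
y_t+A_2y&=-UV(q-1)-U(q-1)y-\frac3{2\tau}v_x.\label{eq:y}
\end{align}
We set
\[
\zeta=h/\sqrt\tau,\qquad\Theta=e^{-\zeta^2/4},\qquad J=\frac{e^{-\zeta}}{1+x_+},\qquad\varepsilon=\delta+T^{-1/2}.
\]
Constants do not depend on $T$ or $\delta$, provided $\varepsilon$ is small. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:super}
There are $B,M,c_0>0$ such that, for all large $T$, we have $|\cL\Theta|\leq CJ/\tau$ and $\cL\bar r\geq c_0J/\tau$, where
\[
\bar r=M(T^{-1/2}-\tau^{-1/2})\Theta+B\tau^{-1/2}e^{-\zeta}+\tau^{-1}e^{-\eta x}.
\]
\end{lemma}

We decompose
\[
q=\Theta(1+p)+r,\qquad\text{where }p=S_1*(yq).
\]
Since $\Theta_x=-hh'\Theta/(2\tau)$, equation \eqref{eq:q} gives
\begin{equation}\label{eq:r}
\cL r=(1-\Theta)yq-(1+p)\cL\Theta-\frac\Theta\tau\Big(\frac32+hh'\Big)p_x.
\end{equation}

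\subsubsection{Uniform bounds}

Consider an interval $[0,t_1]$ on which $|q|\leq2$ and $\Lambda:=\sup_{[0,t_1]}\|y\|_\eta\leq\sqrt\varepsilon$. By \eqref{eq:semigroups}, $|p|\leq C\Lambda/(1+x_+)$. We extend $p$ by zero to negative times and apply the interior gradient estimate on parabolic cylinders of radius $(1+x_+)/2$. The rescaled drift is bounded, because $a\leq C/(1+x_+)$. This gives $|p_x|\leq C\Lambda/(1+x_+)^2$. Gradient estimates for \eqref{eq:y} on unit cylinders, together with the bound on $v_0'$, give $\|v_x\|_\eta\leq C$.

Since $1-\Theta\leq h^2/(4\tau)$, we deduce from \eqref{eq:r} that
\begin{equation}\label{eq:source}
|\cL r|\leq CJ/\tau.
\end{equation}
Initially $|r|\leq\delta e^{-\zeta}$. Comparison with $C(1+\delta\sqrt T)\bar r$ therefore yields
\begin{equation}\label{eq:rbound}
|r|\leq C\varepsilon(e^{-\zeta}+e^{-\eta x}).
\end{equation}

For $x\leq0$ we also need a bound without weight. Let $\cL_0=\partial_t+A_1+\frac3{2\tau}\partial_x$. On this half-line,
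\[
|\cL_0q|=\Big|\Big(y+\frac{3\mu}{2\tau}\Big)q\Big|\leq C(\varepsilon+\Lambda)e^{\eta x},\qquad\cL_0(2-e^{\eta x})\geq\eta^2e^{\eta x}.
\]
The bound $|q-1|\leq C(\varepsilon+\Lambda)$ holds at $x=0$ and at $t=0$, hence by comparison for all $x\leq0$. Altogether, on $\R$,
\begin{equation}\label{eq:qbound}
|q|\leq1+C(\varepsilon+\Lambda),\qquad\big(U+e^{-\eta|x|/2}\big)|q-1|\leq C(\varepsilon+\Lambda).
\end{equation}

The pair $(p,y)$ solves the system of Proposition~\ref{prop:linear} with
\[
f_1=y(q-1),\qquad f_2=-UV\big((\Theta-1)(1+p)+r\big)-Uf_1-\frac3{2\tau}v_x.
\]
By \eqref{eq:rbound} and \eqref{eq:qbound}, we have $F\leq C\varepsilon+C(\varepsilon+\Lambda)\Lambda$. For $\varepsilon$ small, \eqref{eq:linear} gives $\Lambda\leq C\varepsilon$, and both initial assumptions are improved. Thus the solution is global, and all these estimates hold for $t\geq0$, with $\Lambda\leq C\varepsilon$. In particular $r$ is bounded.

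\subsubsection{Convergence of the remainder}

We show that $r(t,\cdot)$ converges locally uniformly to a constant $r_\infty$. Let $I=\tau^{-3/2}\int_\R h^2r\,dx$. We have $h^2A_1r=-(h^2r_x)_x$ and $(h^2)'=2bh^2$. Integrating by parts and using \eqref{eq:source} and \eqref{eq:rbound}, we find
\[
I'=\tau^{-3/2}\int_\R h^2\Big(\frac{3b}{2\tau}r+\cL r\Big)dx=O(\tau^{-3/2}).
\]
So $I$ has a limit $I_\infty$.

Regard $r$ as a function of $(\tau,x)$, and let $\tau_n\to\infty$. By parabolic estimates, a subsequence of $r(\tau_n\tau,\sqrt{\tau_n}\,x)$ converges locally uniformly in $\{\tau>0,\ x>0\}$. The limit $\tilde r$ satisfies
\[
\tilde r_\tau=\tilde r_{xx}+\frac2x\tilde r_x+\frac3{2\tau}\tilde r,\qquad|\tilde r|\leq C\varepsilon e^{-x/\sqrt\tau},\qquad\tau^{-3/2}\int_0^\infty x^2\tilde r\,dx=I_\infty.
\]
The odd extension of $x\tau^{-3/2}\tilde r$ then solves the heat equation on $\R$. As $\tau\to0$, it tends to $-2I_\infty$ times the derivative of the Dirac mass. Hence $\tilde r=r_\infty e^{-x^2/(4\tau)}$, where $r_\infty=O(\varepsilon)$ depends only on $I_\infty$. In particular the whole sequence converges.

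It remains to pass from the scale $\sqrt\tau$ to bounded $x$. Fix $\sigma\in(0,1)$, and consider the region where $\tau_n/2\leq\tau\leq\tau_n$ and $h(x)\leq\sigma\sqrt{\tau_n}$. There $|\cL_0r|\leq C/\tau_n$, and on the lateral boundary $|r-r_\infty|\leq C\sigma^2+o(1)$. Let
\[
W=\tau_n^{-1}\big(\tau_n-\tau+K_1e^{-\eta x}+K_2(\sigma^2\tau_n-h^2)\big).
\]
Then $W\geq0$, $W\geq1/2$ at $\tau=\tau_n/2$, and
\[
\tau_n\cL_0W=-1+K_1\eta\Big(a-\eta-\frac3{2\tau}\Big)e^{-\eta x}+K_2\Big(6h'^2+2Zh^2-\frac{3hh'}\tau\Big).
\]
Define $x_0$ by $a(x_0)=2\eta$. We choose $K_1$ large to handle $x\leq x_0$, and then $K_2$ large to handle $x\geq x_0$, both independently of $\sigma$. Since $hh'/\tau=O(\tau_n^{-1/2})$, this gives $\tau_n\cL_0W\geq1$ for large $n$. By comparison, $|r-r_\infty|\leq CW+C\sigma^2+o(1)$. At $\tau=\tau_n$ and for bounded $x$, the right side is at most $C\sigma^2+o(1)$. Letting $\sigma\to0$ proves the claim.

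\subsubsection{Convergence to the front}

Let $x_*=\log(1+r_\infty)$, $q_*=U(\cdot-x_*)/U$ and $y_*=V(\cdot-x_*)-V$. This pair is a stationary solution of \eqref{eq:q}--\eqref{eq:y} without the terms in $1/\tau$, and $|y_*|\leq C\varepsilon e^{-2\eta|x|}$. The function $p_*=q_*-1-r_\infty$ is bounded and vanishes at $+\infty$. It satisfies $p_*=S_1p_*+S_1*(y_*q_*)$.

Set $\tilde y=y-y_*$ and $\tilde p=S_1*(yq-y_*q_*)$. Then $q-q_*=\tilde p+g$, where
\[
g=(\Theta-1)(1+p)+r-r_\infty-S_1p_*.
\]
The function $g$ is bounded and tends to $0$ locally uniformly, so $\|g\|_{-\eta}\to0$. The pair $(\tilde p,\tilde y)$ solves the system of Proposition~\ref{prop:linear} with
\[
f_1=\tilde y(q-1)+y_*(\tilde p+g),\qquad f_2=-UVg-Uf_1-\frac3{2\tau}v_x.
\]
By \eqref{eq:qbound}, $F\leq C\varepsilon(\|\tilde p\|_{-\eta}+\|\tilde y\|_\eta)+o(1)$. For $\varepsilon$ small, \eqref{eq:limsup} therefore gives $\|\tilde p\|_{-\eta}+\|\tilde y\|_\eta\to0$. Since $q$ is bounded and $U(+\infty)=0$, Theorem~\ref{th:selection} follows, with $x_\infty=x_*+\frac32\log T$. \qed

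\appendix

\section{Construction of the supersolutions}\label{app}

When $c=2$, the relations $a=2h'/h$ and $h''=Zh$ give, for any smooth $f$,
\begin{equation}\label{eq:radial}
A_1[f(h)]=-h'^2\Big(f''(h)+\frac2hf'(h)\Big)-Zhf'(h).
\end{equation}
In particular, the function $G=\tau^{-3/2}e^{-h^2/(4\tau)}$ satisfies
\begin{equation}\label{eq:G}
\frac{(\partial_\tau+A_1)G}G=(1-h'^2)\Big(\frac{h^2}{4\tau^2}-\frac3{2\tau}\Big)+\frac{Zh^2}{2\tau}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
If $c>2$, then $A_1e^{-sx}\geq s(1/m-m-s)e^{-sx}$, and the maximum principle gives the result.

Let $c=2$ and $\omega=A_1^{-1}e^{-sx}$. By Lemma~\ref{lem:profile}, we have $\omega\asymp e^{-sx}$ for $x\leq0$. On $\R$, we have $\omega+h|\omega'|\leq C(1+e^{-sx})$ and $1-h'^2\leq\min\{1,C_0e^{-sx}\}$ for some $C_0$. Set $Q=1-\tau^{-1/2}+2C_0\omega/\tau$, with $\tau\geq4$. By \eqref{eq:G},
\[
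\frac{(\partial_\tau+A_1)(GQ)}G\geq\frac{C_0e^{-sx}}{2\tau}+\frac1{2\tau^{3/2}}-\frac{C_0(5\omega+2h|\omega'|)}{\tau^2}.
\]
This is nonnegative for $\tau\geq\tau_0$, with $\tau_0$ large. Hence
\[
W(t,x)=\int_{\tau_0}^\infty e^{-s^2\tau/4}(GQ)(t+\tau,x)\,d\tau
\]
is a positive supersolution, and $W\leq C(1+t)^{-3/2}(1+e^{-sx})$.

It remains to check that $W(0,x)\geq e^{-sx}/C$. For $x$ bounded above, we restrict the integral to $[\tau_0,\tau_0+1]$ and use the lower bound on $\omega$. For $x$ large, we restrict it to $[x/s,x/s+1]$, which gives $W(0,x)\geq x^{-3/2}e^{-sx/2}/C$. The maximum principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
Since $\Theta=\tau^{3/2}G$, \eqref{eq:G} gives
\[
\frac{\cL\Theta}\Theta=\frac{3(h'^2-\mu)+Zh^2}{2\tau}+\frac{(1-h'^2)h^2-3hh'}{4\tau^2}.
\]
By Lemma~\ref{lem:profile} and $1-\mu=h'/h$, the modulus of the right side is at most $C(1+\zeta^2)/(\tau(1+x_+))$. This proves the first claim.

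We now apply $\cL$ to the three terms of $\bar r$. Using \eqref{eq:radial} for the second line, we find
\begin{align*}
\cL(\tau^{-1}e^{-\eta x})&=\tau^{-1}e^{-\eta x}\big(\eta(a-\eta)+O(1/\tau)\big),\\
\cL(\tau^{-1/2}e^{-\zeta})&\geq\tau^{-1}e^{-\zeta}\,\frac{2h'^2}h+\tau^{-3/2}e^{-\zeta}\Big(\frac\zeta2-5\Big),\\
\cL\big((T^{-1/2}-\tau^{-1/2})\Theta\big)&\geq\tfrac12\tau^{-3/2}\Theta-CT^{-1/2}J/\tau.
\end{align*}
Recall that $a(x_0)=2\eta$, and let $T$ be large. The first expression is at least $2c_0J/\tau$ for $x\leq x_0$, with some $c_0>0$, and at least $-CJ/\tau$ for $x\geq x_0$. For $x\geq x_0$ we have $h'^2/h\asymp1/(1+x_+)$. We can thus fix $B$ so that the first expression plus $2B\tau^{-1}e^{-\zeta}h'^2/h$ is at least $2c_0J/\tau$ on $\R$. The term containing $\zeta/2-5$ is negative only for $\zeta<10$, where $\Theta\geq e^{-25}$. It is compensated by taking $M=10Be^{25}$. Finally, we take $T$ so large that $CMT^{-1/2}\leq c_0$.
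\end{proof}

\end{document}
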